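\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ninh's classification of tangential vector fields]{On Ninh's
classification of tangential holomorphic vector fields at an infinite
type point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short, self-contained proof of Ninh Van Thu's
classification of the holomorphic vector fields that vanish at the origin and
are tangent to a hypersurface $\re z_1+P(z_2)+F(z_2,\im z_1)=0$ in $\CC^2$,
where $F$ is real-analytic and $P$ is flat at $0$ and positive elsewhere.
\end{abstract}
\maketitle

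\section{Introduction}

Let $M=\{\rho=0\}$ be a smooth real hypersurface through the origin of $\CC^2$.
A vector field
$$
H=h_1\frac{\partial}{\partial z_1}+h_2\frac{\partial}{\partial z_2}
$$
with holomorphic coefficients is \emph{tangent} to $M$ if $\re(H\rho)=0$ on
$M$. If moreover $H(0)=0$, its flow consists of local automorphisms of $M$
fixing the origin. The case where the origin has infinite type in the sense of
D'Angelo \cite{D} has been studied because of the Greene--Krantz conjecture
\cite{GK}, according to which automorphism orbits in a smoothly bounded
pseudoconvex domain do not accumulate at such points.

For rotationally symmetric hypersurfaces of the kind considered below, Byun, Joo
and Song \cite{BJS} proved that $H$ generates the rotations. Kim and Ninh
\cite{KN} reached this conclusion without assuming symmetry, under a vanishing
condition on certain Taylor coefficients of $\rho$, and showed by an example that
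some condition is needed. Ninh \cite[Theorem 1]{N} then found all the
exceptions, provided that the part of $\rho$ involving $\im z_1$ is
real-analytic. Later papers bound the dimension of the space of such fields
\cite{NCM} and treat rigid models \cite{HN}, but we know of no second proof of
the classification.

The proof in \cite{N} determines the Taylor coefficients of $H$ in $z_1$ by
induction, through a series of differential equations. It also relies on
\cite[Theorem 3]{KN}, and on \cite[Lemma 3]{KN} and its extension
\cite[Lemma 1]{NCM}, which are proved by estimating trajectories in many cases.
The proof given here uses none of these results. It is shorter for two reasons.
First, by looking at a point where $P(z)/|z|^N$ is largest, we obtain a lemma on
planar vector fields that applies to every Taylor coefficient of $h_2$. No
estimates of trajectories and no asymptotics of $P$ are needed. Second, once
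$h_2$ is known, the harmonicity of $\im(\partial h_1/\partial z_1)$ determines
$h_1$ in one step. This replaces the induction.

The theorem is stated in Section \ref{S2}. Section \ref{S3} contains three
lemmas on flat functions, and Section \ref{S4} the proof. An elementary fact and
an example are placed in Appendix A.

\section{Main result}\label{S2}

All objects are germs at the origin, and smooth means $\mathcal C^\infty$. A
function of $z\in\CC$ is \emph{flat} if it is $O(|z|^N)$ for every $N$. We
consider smooth hypersurfaces
\begin{equation}\label{M}
M=\big\{\rho(z_1,z_2):=\re z_1+P(z_2)+F(z_2,\im z_1)=0\big\},
\end{equation}
where $P(z_2)$ and $F(z_2,t)$ are real-valued and, as throughout \cite{N},
$F_t(0,0)=0$. One calls $M$ \emph{rotationally symmetric} if
$\rho(z_1,z_2)=\rho(z_1,|z_2|)$ after a holomorphic change of the variable $z_2$.

Ninh's models depend on a number $\alpha\in\RR$, a holomorphic function
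$a(z)=\sum_{n\ge1}a_nz^n\not\equiv0$, and smooth real functions $p$ on
$(0,\epsilon_0)$ and $q$ on $[0,\epsilon_0)$. It is required that $q(0)=0$ and
that $e^{p(|z|)}$ extend to a smooth flat function. Put
$$
A(z)=\sum_{n\ge1}\frac{a_n}{n}z^n,\qquad R(z)=q(|z|)-\re A(z),\qquad
L^\alpha(w)=\frac{e^{\alpha w}-1}{\alpha},
$$
with $L^0(w)=w$. Then $M(a,\alpha,p,q)$ is the hypersurface \eqref{M} with
\begin{equation}\label{model}
F(z,t)=\int_0^t\tan\big(R(z)+\alpha\xi\big)\,d\xi,\qquad
L^\alpha\big(P(z)\big)=\frac{e^{p(|z|)+\im A(z)}}{\cos R(z)}.
\end{equation}
Evaluating the integral and inverting $L^\alpha$ gives the formulas as they are
printed in \cite{N}. The associated vector field is
$$
H^{a,\alpha}=L^\alpha(z_1)a(z_2)\frac{\partial}{\partial z_1}
+iz_2\frac{\partial}{\partial z_2}.
$$

\begin{theorem}[Ninh]\label{T}
Let $M$ be given by \eqref{M}, and assume that
\begin{itemize}
\item[(i)] $F$ is real-analytic and $F(z_2,0)\equiv0$;
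\item[(ii)] $P(z_2)>0$ for $z_2\ne0$;
\item[(iii)] $P$ is flat.
\end{itemize}
Let $H\not\equiv0$ be a holomorphic vector field tangent to $M$ with $H(0)=0$.
Then, after a holomorphic change of the variable $z_2$, one of the following
holds with some real $\beta\ne0$:
\begin{itemize}
\item[(a)] $H=i\beta z_2\,\partial/\partial z_2$ and
$\rho(z_1,z_2)=\rho(z_1,|z_2|)$;
\item[(b)] $H=\beta H^{a,\alpha}$ and $M=M(a,\alpha,p,q)$ for some
$a,\alpha,p,q$ as above.
\end{itemize}
In particular, {\rm(b)} holds whenever $M$ is not rotationally symmetric.
\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem 1]{N}. We use the normalization $F_t(0,0)=0$
only to get $q(0)=0$. Without it the same proof gives $q(0)=\arctan F_t(0,0)$.
The paper \cite{N} also states an independent second theorem, on which we
comment in Appendix A.2.
\end{remark}

\begin{remark}[Notations]
From now on $w=z_1$ and $z=z_2=re^{i\theta}$. A complex-valued function $v(z)$
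is regarded as a planar vector field, and
$$
D_vf=2\re(vf_z)
$$
is the derivative of a real function $f$ along $v$. Thus $D_{iz}f=f_\theta$ and
$D_v\log r=\re(v/z)$.
\end{remark}

\section{Lemmas on flat functions}\label{S3}

In this section $P$ is any smooth flat function that is positive for $z\ne0$.
Recall that the derivatives of $P$ are flat, and that a flat real-analytic
function is zero. The first lemma makes systematic a comparison of analytic and
flat terms that occurs repeatedly in \cite{N}.

\begin{lemma}\label{div}
Let $\Phi(s,z)$ be real-analytic near $0\in\RR\times\CC$, and suppose that
$\Phi(P(z),z)=P(z)^kf(z)$ with $f$ flat and $k\ge0$ an integer. Then $s^{k+1}$
divides $\Phi$, and consequently $f/P$ extends smoothly across $0$. In
particular, $\Phi(P(z),z)\equiv0$ implies $\Phi\equiv0$.
\end{lemma}
\begin{proof}
If $\Phi=s^j\Psi$ with $\Psi$ real-analytic and $j\le k$, then
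$\Psi(0,z)=\Psi(P,z)+O(P)=P^{k-j}f+O(P)$ is flat, hence zero. So $s^{j+1}$
divides $\Phi$. Apply this for $j=0,\dots,k$. If $\Phi(P,z)\equiv0$, we may take
$k$ as large as we like.
\end{proof}

The next lemma is a maximum principle argument of the usual kind, with barrier
$r^N$.

\begin{lemma}\label{max}
Let $S$ be a small punctured disc $\{0<r\le\epsilon\}$ or a sector
$\{0<r\le\epsilon,\ |\theta-\theta_0|\le\delta\}$ with $0<\delta<\pi$. Let
$v\colon S\to\CC$ be any function with $\re(v/z)>0$. For a sector, assume also
that $\pm\im(v/z)>0$ on the side $\theta=\theta_0\pm\delta$. Then
$(D_v\log P)/\re(v/z)$ is not bounded above on $S$.
\end{lemma}
\begin{proof}
Fix $N$. The positive function $P/r^N$ tends to $0$ at the origin, so it attains
its maximum over $S$ at some $z_0\in S$. By the hypotheses, the curve
$z_0\exp(-\eta v(z_0)/z_0)$ stays in $S$ for small $\eta\ge0$. Its initial
velocity is $-v(z_0)$. Hence $D_v(\log P-N\log r)\ge0$ at $z_0$, which says that
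the quotient is at least $N$ there.
\end{proof}

The third lemma takes the place of \cite[Lemma 3]{KN} and \cite[Lemma 1]{NCM}.
An earlier statement of this type is \cite[Lemma 3.1]{BN}. As in \cite{KN}, we
compare several of the Leau--Fatou directions of $v$. The proof ends with an
alternation argument familiar from Chebyshev approximation.

\begin{lemma}\label{rot}
Let $v=cz^k+O(r^{k+1})$ be smooth, where $c\ne0$ and $k\ge0$. If $g=D_v\log P$
extends smoothly across $0$, then $k=1$ and $\re c=0$.
\end{lemma}
\begin{proof}
If $k=0$, the integral curve $\gamma$ of $v$ with $\gamma(0)=0$ is not constant.
But $y=P\circ\gamma$ solves $y'=g(\gamma)y$ with $y(0)=0$, so $y\equiv0$, a
contradiction. If $k=1$ and $\re c\ne0$, then $v$ or $-v$ contradicts Lemma
\ref{max} on a punctured disc.

Suppose that $k=n+1\ge2$. Choose $\theta_0$ with $ce^{in\theta_0}>0$, and put
$\theta_j=\theta_0+j\pi/n$ for $0\le j<2n$. Then
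$$
(-1)^jv/z=|c|r^n\big(e^{in(\theta-\theta_j)}+O(r)\big).
$$
So Lemma \ref{max} applies to $(-1)^jv$ on the sector
$\{0<r\le\epsilon,\ |\theta-\theta_j|\le\delta\}$, for any $\delta<\pi/(2n)$ and
all sufficiently small $\epsilon$. Thus $(-1)^jg/r^n$ is unbounded above on each
such sector.

In particular $g$ is not $O(r^n)$. By Taylor's formula,
$g=r^dT(\theta)+O(r^{d+1})$, where $d<n$ and $T\not\equiv0$ is a real
trigonometric polynomial of degree at most $d$. Moreover
$(-1)^jT(\theta_j)\ge0$ for every $j$, since otherwise $(-1)^jg$ would be negative
on a small sector around $\theta_j$. On the other hand,
$$
\sum_{j=0}^{2n-1}(-1)^jT(\theta_j)=0,
$$
because $\sum_{j=0}^{2n-1}(-1)^je^{ij\ell\pi/n}=0$ for integers $|\ell|<n$.
Therefore $T$ vanishes at all $2n$ points $\theta_j$. This is impossible, as $T$
has at most $2d$ zeros in a period.
\end{proof}

\section{Proof of Theorem \ref{T}}\label{S4}

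The proof consists of four claims. We keep from \cite{N} the expansion in powers
of $t=\im w$, the linearization of $h_2(0,z)$, the idea of using closed circles
to exclude the term of $h_2$ linear in $w$, and the final integration in
$\theta$.

Put $W(s,t,z)=it-s-F(z,t)$. The map $(s,t,z)\mapsto(W,z)$ is a real-analytic
parametrization of a neighborhood of $0\in\CC^2$, in which $M$ is given by
$s=P(z)$. Define real-analytic functions
\begin{align*}
G(s,t,z)&=\re\big[(1-iF_t)\,h_1(W,z)+2F_z\,h_2(W,z)\big]
 =\sum_{j\ge0}G_j(s,z)t^j,\\
V(s,t,z)&=h_2(W,z)=\sum_{j\ge0}V_j(s,z)t^j.
\end{align*}
Since $2\rho_w=1-iF_t$ and $\rho_z=P_z+F_z$, tangency means that $G+D_VP=0$ when
$s=P(z)$. Equivalently,
\begin{equation}\label{tan}
G_j(P,z)+D_{V_j(P,z)}P=0,\qquad j=0,1,2,\dots
\end{equation}
Write $Q(z)=F_t(z,0)$ and $h_2=\sum_{m\ge0}b_m(z)w^m$. As $F(z,0)\equiv0$, we have
\begin{equation}\label{zero}
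G_0(s,z)=\re\big[(1-iQ)h_1(-s,z)\big],\qquad V_0(s,z)=h_2(-s,z).
\end{equation}

\begin{claim}\label{c1}
We have $h_1(0,z)\equiv0$. After a change of the variable $z$, also
$b_0=i\beta z$ with $\beta\in\RR$, possibly zero.
\end{claim}
\begin{proof}[Proof of the claim]
Let $v=V_0(P,z)=b_0+O(P)$. By \eqref{tan}, $G_0(P,z)=-D_vP$ is flat. Lemma
\ref{div} shows that $G_0(0,z)\equiv0$ and that $D_v\log P$ extends smoothly. The
first fact gives $h_1(0,z)\equiv0$, by \eqref{zero} and Lemma \ref{hol} in
Appendix A.1. By Lemma \ref{rot}, the second gives either $b_0\equiv0$ or
$b_0=i\beta z+O(z^2)$ with $\beta\ne0$ real. In the latter case
$$
\zeta=z\exp\int_0^z\Big(\frac{i\beta}{b_0(\xi)}-\frac1\xi\Big)d\xi
$$
is a holomorphic coordinate with $b_0\zeta'=i\beta\zeta$. We take it as the new
variable $z$, which preserves all the hypotheses.
\end{proof}

\begin{claim}\label{c2}
We have $h_2=i\beta z$.
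\end{claim}
\begin{proof}[Proof of the claim]
Otherwise let $m\ge1$ be least with $b_m\not\equiv0$, say
$b_m=cz^k+O(z^{k+1})$ with $c\ne0$. Put $\tau=i-Q(z)$. Then $W=\tau t-s+O(t^2)$, so
$$
V=i\beta z+b_m(z)(\tau t-s)^m+\big(\text{terms of degree}>m\text{ in }(s,t)\big).
$$
For $1\le j\le m$ it follows that $V_j(P,z)=(-P)^{m-j}v_j$, where $v_j$ is smooth
and
$$
v_j=\binom mj\tau^jb_m+O(P)=\binom mj\tau(0)^jc\,z^k+O(r^{k+1}).
$$
By \eqref{tan}, $G_j(P,z)=-(-P)^{m-j}D_{v_j}P$, so $D_{v_j}\log P$ extends
smoothly by Lemma \ref{div}. Lemma \ref{rot} now shows that $k=1$ and that
$\tau(0)^jc$ is purely imaginary for $1\le j\le m$. Since $\tau(0)$ is not real,
no two consecutive numbers among $c,\ \tau(0)c,\ \tau(0)^2c$ are both purely
imaginary. Hence
$$
m=1,\qquad b_1=cz+O(z^2),\qquad \re c\ne0.
$$

To exclude this case, we return to $j=0$. By \eqref{zero} and Claim \ref{c1}, we
have $V_0(P,z)=i\beta z-Pb_1+O(P^2)$ and $G_0(s,z)=-sg(z)+O(s^2)$, where
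$g=\sum g_{\mu\nu}z^\mu\bar z^\nu$ is real-valued and real-analytic. Dividing
\eqref{tan} by $P$ gives
\begin{equation}\label{circ}
\beta(\log P)_\theta-g=D_{b_1}P+O(P),
\end{equation}
and the right side is flat.

It follows that $g=\beta\psi_\theta$ for a real-valued, real-analytic $\psi$.
Indeed, if $\beta=0$, then $g$ is flat, hence zero, and we take $\psi=0$. If
$\beta\ne0$, averaging \eqref{circ} over $|z|=r$ shows that
$\sum g_{\mu\mu}r^{2\mu}$ is flat. So all $g_{\mu\mu}$ vanish, and we take
$$
\psi=\sum_{\mu\ne\nu}\frac{g_{\mu\nu}}{i\beta(\mu-\nu)}z^\mu\bar z^\nu .
$$

Now let $v=b_1-i\beta z/P$ for $z\ne0$. Then $\re(v/z)=\re(b_1/z)\to\re c\ne0$ as
$z\to0$, while by \eqref{circ}
$$
D_v\log(Pe^{-\psi})
=\frac{D_{b_1}P-\beta(\log P)_\theta+g}{P}-D_{b_1}\psi=O(1).
$$
This contradicts Lemma \ref{max}, applied on a punctured disc to the flat
function $Pe^{-\psi}$ and to $v$ or $-v$.
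\end{proof}

By Claim \ref{c2}, $V_j\equiv0$ for $j\ge1$. Then \eqref{tan} and Lemma
\ref{div} give $G_j\equiv0$ for $j\ge1$. In other words,
\begin{equation}\label{G}
G=\re\big[(1-iF_t)h_1(W,z)\big]+\beta F_\theta
\quad\text{does not depend on }t.
\end{equation}
If $\beta=0$, the same argument gives $G_0\equiv0$ as well. Then $G\equiv0$, so
$h_1\equiv0$ by Lemma \ref{hol}, contrary to $H\not\equiv0$. Thus $\beta\ne0$.
Replacing $H$ by $H/\beta$, we assume from now on that $\beta=1$.

Write $h=h_1$ and $\phi(z,t)=\arctan F_t(z,t)$. Differentiate \eqref{G} in $t$.
Since $(1-iF_t)W_t=i(1+F_t^2)$, the result is
$F_{tt}\im h-(1+F_t^2)\im h_w+F_{t\theta}=0$, that is,
\begin{equation}\label{key}
\im h_w=\phi_t\im h+\phi_\theta .
\end{equation}
This holds at every point $(w,z)=(x+it,z)$ near $0\in\CC^2$, not only on $M$.
The remaining equation, \eqref{tan} for $j=0$, reads
\begin{equation}\label{P}
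P_\theta=-\re\big[(1-iQ)h(-P,z)\big].
\end{equation}

If $h\equiv0$, these two equations give $\phi_\theta=0$ and $P_\theta=0$. As
$F(z,0)\equiv0$, also $F_\theta=0$, and we are in case (a). So let $h\not\equiv0$.

\begin{claim}\label{c3}
There are $\alpha\in\RR$, a holomorphic $a\not\equiv0$ with $a(0)=0$, and a
real-analytic $R$ such that
$$
h=L^\alpha(w)a(z),\qquad \phi=R(z)+\alpha t,\qquad R_\theta=\im a.
$$
\end{claim}
\begin{proof}[Proof of the claim]
We first check that $h_w(0)=0$ (compare \cite[Lemma 1]{KN}). This number is real,
by \eqref{key} at the origin. Then \eqref{P} and $h(0,z)\equiv0$ show that
$(\log P)_\theta\to h_w(0)$ as $z\to0$. But $(\log P)_\theta$ has a zero on every
circle $|z|=r$, so the limit is $0$.

Since $h\not\equiv0$ and $h(0,z)\equiv0$, it follows that $h_w$ is not constant.
Hence $Y=\im h_w=(\im h)_x$ is not identically zero. Differentiating \eqref{key}
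in $x$ gives $Y_x=\phi_tY$, so
$$
Y=B(z,t)\,e^{x\phi_t(z,t)}
$$
with $B\not\equiv0$ real-analytic. Now $Y$ is harmonic near $0\in\RR^4$, whereas
$e^{-x\phi_t}\Delta Y$ is a polynomial in $x$ in which $x^2$ has coefficient
$B|\nabla\phi_t|^2$. Therefore $\phi_t$ is a real constant $\alpha$, and
$\phi=R(z)+\alpha t$ with $R=\arctan Q$.

Equation \eqref{key} becomes $\im(h_w-\alpha h)=R_\theta(z)$. So the holomorphic
function $a=h_w-\alpha h$ does not depend on $w$, and $a(0)=0$. Solving
$h_w=\alpha h+a(z)$ with $h(0,z)=0$ gives $h=L^\alpha(w)a(z)$. Finally
$a\not\equiv0$, because $h\not\equiv0$.
\end{proof}

\begin{claim}\label{c4}
We have $M=M(a,\alpha,p,q)$ for suitable $p$ and $q$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $A$ be as in Section \ref{S2}, so that $A_\theta=ia$. By Claim \ref{c3},
$(R+\re A)_\theta=0$. Thus $R=q(|z|)-\re A$, where $q(r)=R(r)+\re A(r)$ is smooth
and $q(0)=\arctan F_t(0,0)=0$. The first formula in \eqref{model} follows from
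$F_t=\tan(R+\alpha t)$ and $F(z,0)\equiv0$.

Next, $(L^\alpha)'(P)\,L^\alpha(-P)=-L^\alpha(P)$ and $Q=\tan R$. So \eqref{P}
gives
$$
\big(\log L^\alpha(P)\big)_\theta=\re a+\tan R\,\im a
=(\im A-\log\cos R)_\theta .
$$
Hence $L^\alpha(P)e^{-\im A}\cos R$ depends only on $|z|$. This function is
smooth, flat, and positive for $z\ne0$. It therefore equals $e^{p(|z|)}$ with $p$
as required, which is the second formula in \eqref{model}.
\end{proof}

Claims \ref{c2}, \ref{c3} and \ref{c4} give case (b), and Theorem \ref{T} is
proved. \hfill$\Box$

\section*{Appendix A}

\subsection*{A.1. An elementary lemma}

\begin{lemma}\label{hol}
Let $f$ be holomorphic near $0\in\CC^n$ with $f(0)=0$, and let $u$ be continuous
with $u(0)\ne0$. If $\re(uf)\equiv0$, then $f\equiv0$.
\end{lemma}
\begin{proof}
Otherwise the lowest homogeneous part $f_d$ of $f$ has degree $d\ge1$. Dividing
$\re(uf)(\eta Z)=0$ by $\eta^d$ and letting $\eta\to0^+$ gives
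$\re(u(0)f_d(Z))=0$ for all $Z\in\CC^n$. But a nonconstant holomorphic polynomial
takes every complex value.
\end{proof}

\subsection*{A.2. On the condition (I)}

Nothing above depends on this subsection. Theorem 2 of \cite{N} asserts that
there is no nonzero tangent field vanishing at $0$ if the flat function $P$
satisfies the condition (I) of that paper. This condition requires that $P_z/P$
and all the functions $\re(bz^kP_z/P)$, with $b\ne0$ and $k\ge1$, be unbounded as
$z\to0$ in $\{P\ne0\}$.

As stated, that theorem needs a further hypothesis. Let $f=z+z^2$ and
$P=\exp(-e^{1/|f|^2})$, which is smooth and flat. Then
$$
\frac{P_z}{P}=\frac{e^{1/|f|^2}}{|f|^2}\cdot\frac{f'}{f}.
$$
Each $bz^kf'/f$ is holomorphic and nonconstant, so along some ray the absolute
value of its real part is bounded below by a power of $r$. Hence (I) holds.
Nevertheless $i(f/f')\,\partial/\partial z$ vanishes at $0$ and is tangent to
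$\{\re w+P(z)=0\}$. In the coordinate $f$, this is case (a) of Theorem \ref{T}.

\begin{thebibliography}{9}

\bibitem{BN} F. Berteloot, V. T. Ninh, Existence of parabolic boundary points of
certain domains in $\CC^2$, arXiv:0906.5125.

\bibitem{BJS} J. Byun, J.-C. Joo, M. Song, The characterization of holomorphic
vector fields vanishing at an infinite type point, J. Math. Anal. Appl. 387
(2012), 667--675.

\bibitem{D} J. P. D'Angelo, Real hypersurfaces, orders of contact, and
applications, Ann. of Math. 115 (1982), 615--637.

\bibitem{GK} R. Greene, S. G. Krantz, Techniques for studying automorphisms of
weakly pseudoconvex domains, Math. Notes 38, Princeton Univ. Press, 1993,
389--410.

\bibitem{HN} A. Hayashimoto, V. T. Ninh, Infinitesimal CR automorphisms and
stability groups of infinite-type models in $\CC^2$, Kyoto J. Math. 56 (2016),
no. 2; arXiv:1409.3293.

\bibitem{KN} K.-T. Kim, V. T. Ninh, On the tangential holomorphic vector fields
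vanishing at an infinite type point, Trans. Amer. Math. Soc. 367 (2015);
arXiv:1206.4132.

\bibitem{N} V. T. Ninh, On the existence of tangential holomorphic vector fields
vanishing at an infinite type point, arXiv:1303.6156.

\bibitem{NCM} V. T. Ninh, V. T. Chu, A. D. Mai, On the real-analytic
infinitesimal CR automorphism of hypersurfaces of infinite type,
arXiv:1404.4914.

\end{thebibliography}
\end{document}
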